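\documentclass{llncs}
\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\QeD}{$\Box$}
\newcommand{\flp}[1]{\underline{#1}}
\newcommand{\Y}[1]{$Y_{#1}$}
\newcommand{\ds}{d_{\rm s}}

\begin{document}

\title{Sorting ternary strings by prefix reversals: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A prefix reversal, or \emph{flip}, turns around an initial segment of a string. Hurkens, van Iersel, Keijsper, Kelk, Stougie and Tromp (\emph{SIAM J. Discrete Math.} 21, pp. 592-611) determined how many flips are needed to sort any given ternary string. Their answer involves eight infinite families and 77 further exceptional strings. We give a shorter, self-contained proof of the complete theorem. It rests on two observations. A string that can be sorted without a wasted flip keeps this property when a symbol $y$ is replaced by $yxy$, under a mild condition on $x$; this reduces the infinite families to a few explicit strings. Moreover, the induction needs only two predecessors of each exceptional string, whatever its length.
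\end{abstract}

\section{Introduction}

For a string $s=s_1\ldots s_n$, the \emph{prefix reversal} or \emph{flip} $f^{(i)}$ replaces $s$ by $s_i\ldots s_1s_{i+1}\ldots s_n$. The \emph{pancake flipping problem} asks how few flips will bring the symbols of $s$ into non-descending order. For permutations, Gates and Papadimitriou \cite{gatespap} bounded the worst case, and Bulteau, Fertin and Rusu \cite{bfr} proved that finding the optimum is NP-hard.

Over small alphabets exact answers are possible. With arbitrary reversals, optimal sorting algorithms were given by Christie and Irving \cite{christieirving} for binary strings and by Radcliffe, Scott and Wilmer \cite{rsw} for ternary strings. The ternary problem for flips was solved by Hurkens et al.\ \cite{hurkens}. It suffices to consider strings that contain 0, 1 and 2, have no equal neighbours, and end in 2. They showed that such a string of length $n$ needs $n-3$ flips unless it is on an explicit list of \emph{bad} strings, and that every bad string except $0212$ needs $n-2$. Later papers treat the distance between two strings \cite{bfk} and other operations \cite{rahman}, but we know of no second proof of this theorem.

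The hard half of the theorem is that $n-3$ flips suffice for every string off the list. The proof in \cite{hurkens} determines all \emph{parents} of each bad string, that is, all strings that one flip shortens to it. For each parent that is not itself bad it then finds a better flip. For the eight infinite families this takes some seventy subcases, in which flips are applied to regular expressions. For the 77 remaining strings it takes a three-page table with more than 400 parents.

In this paper we keep the induction on the length and reduce what has to be checked, in two ways. First, we show that sortability in $n-3$ flips survives the replacement of a symbol $y$ by $yxy$, provided $x$ is 0 or already occurs twice. An infinite family of parents is then settled by its smallest members. Second, we single out one flip of every string. As a result only two parents of each bad string matter. In all, 31 flips of explicit strings settle the infinite families, and 99 more settle the 77 exceptions. So a finite verification remains, but it is printed here in full and can be done by hand.

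The theorem, the list and its numbering, and the use of parents and children are due to \cite{hurkens}. So are Lemmas \ref{lem:append} and \ref{lem:lower}, the statement of Lemma \ref{lem:upper}, and the argument for the easy half (Lemma \ref{lem:bad}); we prove all of these again. Many individual flips in Table \ref{tab:excep} also occur in their appendix. Singling out one flip so as to obtain a forest is the idea of reverse search \cite{avisfukuda}. Flipping a prefix and then flipping most of it back is a familiar move, used for instance in the ``dock'' gadget of \cite{bfr}. We have not found Lemma \ref{lem:grow} in the literature.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:growing} (\emph{Growing}) we prove the replacement lemma, and in Section \ref{sec:sorting} (\emph{Sorting}) the theorem, together with the polynomial-time algorithm that it yields. Section \ref{sec:open} raises two questions.

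\section{Preliminaries}
\label{sec:prelim}

We write $\ds(r)$ for the least number of flips that sort the string $r$, and $\bar u$ for the reverse of $u$. A flip is indicated by underlining the prefix that it reverses. In regular expressions, $^*$ and $^+$ stand for any number and any positive number of repetitions, and braces for a choice.

\begin{lemma}
\label{lem:append}
$\ds(r2)=\ds(r)$ for every string $r$ over $\{0,1,2\}$.
\end{lemma}
\begin{proof}
Flips that sort $r$ also sort $r2$. Conversely, erase the appended symbol throughout a sorting sequence for $r2$. Each flip acts as a flip, possibly trivial, on the other symbols, and these end up sorted. \QeD
\end{proof}

A \emph{run} is a maximal block of equal symbols. The \emph{normalization} of a string is obtained by shrinking each run to one symbol. Any flip of the normalization can be carried out on the string itself, and we always normalize the result. A string is \emph{standard} if it is normalized, contains each of 0, 1 and 2, and ends in 2.

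A flip that shortens a normalized string is called a \emph{1-flip}. It has the form
\[
\flp{a\,u}\,a\,v\;\rightarrow\;\bar u\,a\,v ,
\]
where $a$ is the leading symbol. We call $\bar uav$ a \emph{child} of $auav$, and $auav$ a \emph{parent} of $\bar uav$. There is one 1-flip for each further occurrence of the leading symbol, and children of standard strings are standard. A standard string is \emph{perfect} if some sequence of 1-flips takes it to $012$.

\begin{lemma}
\label{lem:lower}
If the normalization of $r$ is a standard string $s$ of length $n$, then $\ds(r)\geq n-3$, with equality if and only if $s$ is perfect.
\end{lemma}
\begin{proof}
Apart from the reversal of the whole string, a flip $f^{(i)}$ replaces the neighbours $r_i,r_{i+1}$ by $r_1,r_{i+1}$ and keeps all other neighbours together. So a flip lowers the number of runs by at most one, and does so exactly when $r_i\neq r_{i+1}=r_1$. In that case it acts as a 1-flip on the normalization. The number of runs has to drop from $n$ to 3. \QeD
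\end{proof}

The same two arguments dispose of binary strings. One with $n\geq2$ runs that ends in 1 needs at least $n-2$ flips, and repeating $f^{(2)}$ on the normalization attains this. One that ends in 0 needs $n-1$ flips, as appending a 1 shows.

\section{Growing}
\label{sec:growing}

\begin{definition}
\label{def:grow}
Let $s$ be a standard string, and let $x$ be a symbol that is $0$ or occurs at least twice in $s$. An \emph{insertion} of $x$ replaces one occurrence of a symbol $y\neq x$ by $yxy$. A string \emph{grows from} $s$ if it is obtained from $s$ by zero or more insertions.
\end{definition}

\begin{lemma}
\label{lem:grow}
Every string that grows from a perfect string is perfect.
\end{lemma}
\begin{proof}
Let $s'$ arise from a perfect string $s$ by one insertion of $x$. We use induction on the length of $s$. If $s$ begins with $x$, two 1-flips take $s'$ to $s$:
\[
s'=\flp{x\,u\,y}\,x\,y\,v\;\rightarrow\;\flp{y\,\bar u\,x}\,y\,v\;\rightarrow\;x\,u\,y\,v=s .
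\]
This covers $s=012$, where $x$ must be 0.

Otherwise $s=auav$ with $a\neq x$, where the child $t=\bar uav$ is perfect. The symbol $x$ occurs as often in $t$ as in $s$. Apply the same flip to $s'$, treating $yxy$ as if it were the single symbol $y$. This is possible because $yxy$ is a palindrome that begins and ends with $y$; if the replaced symbol is one of the two displayed $a$'s, the result is $\bar u\,axa\,v$. We obtain a child of $s'$ that arises from $t$ by an insertion of $x$. By induction this child is perfect, and hence so is $s'$. \QeD
\end{proof}

For example, $1012$ is perfect, and therefore so is $1012(12)^i$ for every $i$. The condition on $x$ cannot be dropped: $012$ is perfect, but $01212$ has no child.

\section{Sorting}
\label{sec:sorting}

We begin with the upper bound.

\begin{lemma}
\label{lem:upper}
Every standard string $s\neq0212$ of length $n$ satisfies $\ds(s)\leq n-2$.
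\end{lemma}
\begin{proof}
If $s$ has a child other than $0212$, the bound follows by induction on $n$. The parents of $0212$ are $20212$, $21202$ and $12012$, and the first two also have the child $1202$. There remain $12012$ and the childless strings, which are
\begin{equation}
\label{eq:childless}
0(12)^+,\qquad 02(12)^+,\qquad 1(02)^+,\qquad 12(02)^+ .
\end{equation}
Leaving aside $012$ and $0212$, each of these has a flip to a perfect string of the same length. For $j\geq0$ the flips are
\[
\begin{array}{lll}
\flp{12}012\rightarrow21012,\qquad &
\flp{0121}2(12)^j\rightarrow12102(12)^j,\qquad &
\flp{02}1212(12)^j\rightarrow201212(12)^j,\\[3pt]
&
\flp{10}2(02)^j\rightarrow012(02)^j, &
\flp{12}02(02)^j\rightarrow2102(02)^j .
\end{array}
\]
The results are perfect by Lemma \ref{lem:grow}, since $\flp{2101}2\rightarrow\flp{10}12\rightarrow012$ and $\flp{20121}2\rightarrow\flp{12}102\rightarrow\flp{210}2\rightarrow012$. \QeD
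\end{proof}

The following list is that of \cite[Definition 2]{hurkens}.\footnote{Numbers and counts for \cite{hurkens} refer to the arXiv version. There the final 2 of the second expression of type III is missing.}

\begin{definition}
\label{def:bad}
A standard string is \emph{bad} if it has one of the following types, and \emph{good} otherwise.
\begin{enumerate}
\item[I.] $012(12)^+$
\item[II.] $(\{0,1\}2)^+$ or $2(\{0,1\}2)^+$
\item[III.] $(\{1,2\}0)^+2$ or $0(\{1,2\}0)^+2$
\item[IV.] $(\{1,2\}0)^+12$ or $0(\{1,2\}0)^+12$, where $2$ occurs at least twice
\item[V.] $(10)^+212$ or $0(10)^*212$
\item[VI.] $1(20)^+12(02)^*$ or $0(21)^+02(12)^*$
\item[VII.] $1(02)^+1(02)^+$
\item[VIII.] $1(02)^+12$
\item[IX.] the strings $Y_1,\ldots,Y_{77}$ of Table \ref{tab:excep}.
\end{enumerate}
\end{definition}

By a \emph{pair} of a string we mean an unordered pair of neighbouring symbols. Type II says that there is no pair $\{0,1\}$, and type III that there is no pair $\{1,2\}$. Type IV says that the last pair is the only pair $\{1,2\}$ and that 2 occurs at least twice.

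\begin{table}[p]
\centering
\scriptsize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|r|l|l|ll||r|l|l|ll|}
\hline
$k$ & $Y_k$ & children & \multicolumn{2}{l||}{principal parents} & $k$ & $Y_k$ & children & \multicolumn{2}{l|}{principal parents}\\
\hline
1 & 210212 & I,VI & \Y{13} & \flp{12102}12 & 40 & 102010212 & 25,IV & \flp{0102}010212 & \Y{68}\\
2 & 021012 & VI & \Y{14} & \flp{2101}202 & 41 & 021202012 & 26,32 & \Y{72} & \flp{210}2021202\\
3 & 212012 & VI,V & \Y{8} & \Y{11} & 42 & 021201012 & 27,21 & \flp{120120}1012 & \flp{21010}21202\\
4 & 120102 & VI & \flp{02101}02 & \Y{12} & 43 & 020210212 & 29,II & \flp{12020102}12 & \flp{21201}20202\\
5 & 201202 & III,VI & \flp{02012}02 & \Y{7} & 44 & 101020212 & 31,IV & \flp{010102}0212 & \flp{21}20201012\\
6 & 0210202 & II,5 & \Y{35} & \flp{20}201202 & 45 & 020212012 & 32,26 & \flp{12020120}12 & \flp{210}2120202\\
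7 & 1021202 & 5 & \Y{30} & \Y{32} & 46 & 212010202 & 35,30,25 & \flp{021201}0202 & \flp{12120}10202\\
8 & 0212012 & 3 & \Y{37} & \flp{210}21202 & 47 & 212012012 & 37,21,17 & \flp{0212012}012 & \flp{12120}12012\\
9 & 2120102 & 4,V & \Y{23} & \Y{33} & 48 & 010210212 & 17,34 & \flp{10102}10212 & \flp{21}20120102\\
10 & 0102102 & VII,4 & \Y{24} & \Y{36} & 49 & 010210202 & VII,35,36 & \Y{65} & \flp{20}20120102\\
11 & 1212012 & 3,II & \Y{22} & \Y{18} & 50 & 010212012 & 21,27 & \flp{10102}12012 & \flp{210}2120102\\
12 & 2010212 & V,4 & \Y{25} & \Y{17} & 51 & 202010212 & 25,31,35 & \Y{66} & \Y{64}\\
13 & 0120212 & 1 & \flp{101202}12 & \flp{21}202102 & 52 & 121202012 & 26,II & \flp{0212102}012 & \flp{21020}21212\\
14 & 1201012 & 2,V & \flp{02101}012 & \flp{21010}212 & 53 & 121201202 & 28,II & \flp{02121012}02 & \Y{69}\\
15 & 1201212 & II,1 & \Y{20} & \flp{21}210212 & 54 & 201021202 & 30,35,23 & \flp{0201}021202 & \flp{102102}1202\\
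16 & 2012012 & IV,VII & \flp{02012}012 & \Y{21} & 55 & 120212012 & 32,II & \Y{61} & \flp{210}2120212\\
17 & 10210212 & 12,16 & \Y{48} & \Y{47} & 56 & 012021212 & 18 & \flp{101202}1212 & \flp{21}21202102\\
18 & 21021212 & I,15,11 & \Y{56} & \flp{12102}1212 & 57 & 120102012 & 19,25 & \flp{02101}02012 & \flp{210}2010212\\
19 & 02102012 & VI,16 & \Y{57} & \flp{210}201202 & 58 & 201202012 & IV,19,VII & \flp{02012}02012 & \Y{62}\\
20 & 02101212 & 15 & \flp{1201012}12 & \flp{21}2101202 & 59 & 120120212 & II,29 & \flp{021012}0212 & \flp{21}20210212\\
21 & 10212012 & 16,8 & \Y{50} & \flp{210}212012 & 60 & 201201012 & IV,24 & \flp{02012}01012 & \Y{63}\\
22 & 02121012 & 11 & \flp{1201210}12 & \flp{2101}21202 & 61 & 0210212012 & 55,47 & \flp{120102120}12 & \flp{210}21201202\\
23 & 02120102 & 9,7 & \flp{120120}102 & \Y{54} & 62 & 1021202012 & 58,45 & \flp{01021202}012 & \flp{210}20212012\\
24 & 10102102 & 10,III & \flp{0101021}02 & \Y{60} & 63 & 1021201012 & 60,42,50 & \flp{010212}01012 & \flp{21010}212012\\
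25 & 02010212 & 12,VIII & \Y{40} & \Y{46} & 64 & 1020210212 & 51,58 & \flp{0102}0210212 & \Y{76}\\
26 & 21202012 & VI,8,VIII & \Y{41} & \Y{52} & 65 & 1010210202 & 49,III & \flp{0101021}0202 & \flp{20}201201012\\
27 & 21201012 & 14,V & \Y{42} & \flp{1212010}12 & 66 & 0202010212 & 51,51,VIII & \Y{73} & \flp{21}201020202\\
28 & 21201202 & VI,7,VI & \flp{0212012}02 & \Y{53} & 67 & 2120202012 & VI,41,45,VIII & \flp{021202}02012 & \Y{77}\\
29 & 20210212 & VI,13,VI & \Y{43} & \flp{1202102}12 & 68 & 2120102012 & 57,50,40 & \Y{74} & \flp{12120}102012\\
30 & 01021202 & 7,9 & \flp{10102}1202 & \flp{2021}20102 & 69 & 2021021212 & VI,56,59,53 & \Y{75} & \flp{1202102}1212\\
31 & 01020212 & VIII,12 & \Y{44} & \flp{21}2020102 & 70 & 2010212012 & 50,57,39 & \flp{0201}0212012 & \flp{102102}12012\\
32 & 20212012 & 8,VI,7 & \Y{45} & \Y{55} & 71 & 1201021202 & 38,54 & \flp{02101}021202 & \flp{20}212010212\\
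33 & 12120102 & 9,VI & \flp{0212101}02 & \flp{2010}21212 & 72 & 1201202012 & 41,43 & \flp{021012}02012 & \flp{210}20210212\\
34 & 12010212 & VI,12 & \flp{02101}0212 & \flp{212010}212 & 73 & 10202010212 & 66,IV & \flp{0102}02010212 & \flp{21}2010202012\\
35 & 12010202 & 6 & \flp{02101}0202 & \Y{51} & 74 & 02120102012 & 68,62,70 & \flp{120120}102012 & \flp{210}201021202\\
36 & 20120102 & III,10 & \flp{02012}0102 & \Y{39} & 75 & 02021021212 & 69,II & \flp{12020102}1212 & \flp{21}2120120202\\
37 & 12012012 & 8,VI & \flp{021012}012 & \flp{210}210212 & 76 & 21201202012 & 72,62,61,64 & \flp{0212012}02012 & \flp{12120}1202012\\
38 & 021021202 & II,28 & \Y{71} & \flp{20}21201202 & 77 & 12120202012 & 67,II & \flp{0212102}02012 & \flp{210}202021212\\
39 & 102120102 & 36,23 & \flp{010212}0102 & \Y{70} & & & & &\\
\hline
\end{tabular}
\medskip
\caption{The strings of type IX. Children are given by type or by index, in order of increasing flip length. Each of the two principal parents, defined in (\ref{eq:parent}), is either named as a string of type IX or shown with a 1-flip to a good string.}
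\label{tab:excep}
\end{table}

\begin{theorem}[Hurkens et al.\ {\cite[Theorem 5]{hurkens}}]
\label{thm:main}
Let $s$ be a standard string of length $n$. Then
\[
\ds(s)=\begin{cases}
n-3 & \text{if $s$ is good,}\\
n-2 & \text{if $s$ is bad and $s\neq0212$,}\\
3 & \text{if $s=0212$.}
\end{cases}
\]
The same value holds for every string with normalization $s$. For a ternary string $r$ ending in $0$ or $1$ we have $\ds(r)=\ds(r2)$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:bad} and \ref{lem:good} below, the perfect strings are exactly the good ones. Lemmas \ref{lem:lower} and \ref{lem:upper} then give the first two cases, for every string with normalization $s$. The last statement is Lemma \ref{lem:append}.

For the third case, $\flp{02}12\rightarrow\flp{201}2\rightarrow\flp{10}2\rightarrow012$ uses three flips. Since $0212$ has no child, a shorter solution would consist of a flip that keeps the number of runs, followed by a 1-flip to $012$. The first flip gives, after normalization, $0212$, $2012$, $1202$ or $2120$. None of these has the child $012$. \QeD
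\end{proof}

\begin{lemma}
\label{lem:bad}
No bad string is perfect.
\end{lemma}
\begin{proof}
As $012$ is good, it is enough to see that all children of bad strings are bad. A 1-flip destroys one pair and keeps the others.
\begin{itemize}
\item Strings of type I have no children, and types II and III pass to all children.
\item In type IV, a 1-flip that destroys the last pair gives type III. Any other 1-flip leaves that pair in place and leaves at least two 2s, so it gives type IV.
\item In type V, a 1-flip within the part before $212$ gives type V. The only other 1-flip joins a leading 1 to the last 1. It gives $2(01)^+2$, of type IV.
\item Strings of types VI, VII and VIII have a single child, of type II, III and IV respectively.
\item For type IX the children are listed in Table \ref{tab:excep}. \QeD
\end{itemize}
\end{proof}

For the converse we single out one child of every string that has children. The \emph{principal child} is the result of the shortest 1-flip if the leading symbol is 0 or 1, and of the longest 1-flip if it is 2. Given a standard string $t$ and a symbol $a\neq t_1$, exactly one string beginning with $a$ has principal child $t$, namely
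\begin{equation}
\label{eq:parent}
p_a(t)=\begin{cases}
a\,\bar u\,a\,v & \text{if $a\in\{0,1\}$ and $t=uav$ with no $a$ in $u$,}\\
\bar t\,2 & \text{if $a=2$.}
\end{cases}
\end{equation}
Thus $t$ has just two \emph{principal parents}. Those of $Y_2=021012$, for instance, are $p_1(Y_2)=1201012$ and $p_2(Y_2)=2101202$.

\begin{lemma}
\label{lem:good}
Every good string is perfect.
\end{lemma}
\begin{proof}
Let $s$ be a shortest counterexample. Then
\begin{center}
$(*)$\quad every string that is no longer than $s$ and has a good child is perfect.
\end{center}
In particular, $s$ has no good child. The childless strings (\ref{eq:childless}) are $012$ and strings of types I--III, so $s$ does have children. Hence $s=p_a(t)$ for a bad string $t$ and a symbol $a\neq t_1$.

By Table \ref{tab:excep}, each principal parent of a string of type IX is bad or has a good child. So $t$ has one of the types I--VIII. We show that in this case $p_a(t)$ is bad or grows from a \emph{seed}, by which we mean a string with a good child. This finishes the proof: the seed is perfect by $(*)$, and then $s$ is perfect by Lemma \ref{lem:grow}.

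The pairs of $p_a(t)$ are those of $t$ together with $\{a,t_1\}$, and the last pair stays in place if $a\neq2$. Therefore $p_a(t)$ is bad in the following cases.
\begin{itemize}
\item $t$ has type II and $\{a,t_1\}\neq\{0,1\}$. Then $p_a(t)$ has type II.
\item $t$ has type III or IV, $a\neq2$ and $(a,t_1)\neq(1,2)$. Then $p_a(t)$ has the type of $t$.
\item $t$ has type III and $a=2$. Then $\bar t\,2$ has type III if $t_1=0$, and type IV if $t_1=1$.
\item $t\neq0212$ has type V and $a\neq2$. Then $p_a(t)=at$ has type V. (The string $0212$ is treated under type II.)
\end{itemize}
Table \ref{tab:seeds} writes out $p_a(t)$ in all other cases and gives the seeds.

\begin{table}[t]
\centering
\scriptsize
\setlength{\tabcolsep}{2pt}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|r|l|l|l|l|l|l|}
\hline
 & type & $t$ & $p_a(t)$ & bad members & seeds & their $(i,j)$\\
\hline
1 & II & $(12)^i02w$ & $0(21)^i02w$ & VI, \Y{6}, \Y{38} & \flp{0212102}02, \flp{02102}0212, & \\
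 & & & & & \flp{02102}0202, \flp{0210212}0202, & \\
 & & & & & \flp{021021212}02 & \\
2 & VI & $1(20)^i12(02)^j$ & $0210(20)^{i-1}12(02)^j$ & \Y{2}, \Y{19} & \flp{021012}02, \flp{0210202}012 & (1,1), (3,0)\\
3 & VII & $1(02)^i102(02)^j$ & $01(02)^i102(02)^j$ & \Y{10}, \Y{49} & \flp{0102}02102, \flp{01021}020202 & (2,0), (1,2)\\
4 & VIII & $1(02)^i12$ & $01(02)^i12$ & V, \Y{31} & \flp{0102}020212 & $i=3$\\
\hline
5 & I & $012(12)^i$ & $1012(12)^i$ & none & \flp{10}12 & $i=0$\\
6 & II & $(02)^i12w$ & $1(20)^i12w$ & VI, \Y{15}, \Y{59} & \flp{1202012}12, \flp{12012}1202, & \\
 & & & & & \flp{1201212}12, \flp{120120202}12 & \\
7 & III, IV & $(20)^i1q$ & $1(02)^i1q$ & VII, VIII & \flp{10210}102, \flp{10210}12 & \\
8 & VI & $0(21)^i02(12)^j$ & $1201(21)^{i-1}02(12)^j$ & \Y{4}, \Y{34} & \flp{12012}102, \flp{120102}1212 & (2,0), (1,2)\\
\hline
9 & I & $012(12)^i$ & $(21)^i2102$ & none & \flp{210}2 & $i=0$\\
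10 & IV & $0\bar z12$, $10\bar z12$ & $21z02$, $21z012$ & none & \flp{210}2, \flp{21010}2, \flp{2101}2 & \\
11 & V & $(10)^i212$ & $212(01)^i2$ & \Y{3}, \Y{27} & \flp{21}20101012 & $i=3$\\
12 & V & $0(10)^i212$ & $212(01)^i02$ & \Y{9} & \flp{21}2010102 & $i=2$\\
13 & VI & $1(20)^i12(02)^j$ & $(20)^j21(02)^i12$ & \Y{1}, \Y{29} & \flp{21020}212, \flp{2020210}212 & (2,0), (1,2)\\
14 & VI & $0(21)^i02(12)^j$ & $(21)^j20(12)^i02$ & \Y{5}, \Y{28} & \flp{20121}202, \flp{2121201}202 & (2,0), (1,2)\\
15 & VII & $1(02)^i102(02)^j$ & $(20)^j201(20)^i12$ & \Y{16}, \Y{58} & \flp{20}2012012, \flp{20120}202012 & (1,1), (3,0)\\
16 & VIII & $1(02)^i12$ & $21(20)^i12$ & \Y{3}, \Y{26}, \Y{67} & \flp{2120}20202012 & $i=4$\\
\hline
\end{tabular}
\medskip
\caption{The remaining principal parents for types I--VIII, for $a=0$, $1$ and $2$ in turn. Here $i\geq1$, $j\geq0$, $w\in\{02,12\}^*$, $z\in\{01,02\}^*$ and $q\in\{2,\,z02,\,z012\}$. Every seed is shown with a 1-flip to a good string.}
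\label{tab:seeds}
\end{table}

Raising an exponent in Table \ref{tab:seeds}, or adding a two-symbol block anywhere in $w$ or $z$, replaces some $y$ by $yxy$. The condition on $x$ in Definition \ref{def:grow} is met, because every seed contains both 1 and 2 at least twice, with three exceptions. These are $021020202$, $1012$ and $2102$, and into them we insert only 0s, only 1s and only 2s respectively.

In twelve rows the only parameters are exponents. There every member not named as bad has exponents at least those of a seed, and so grows from it. The other four rows are as follows.
\begin{description}
\item[Row 1:] If $w\in(12)^*$ the string has type VI, so let $w$ contain a block $02$. If $i\geq2$ the first seed applies. If $i=1$ and some block $12$ comes after a block $02$, the second applies. Otherwise $i=1$ and $w=(12)^k(02)^l$ with $l\geq1$. Then $(k,l)=(0,1)$ and $(1,1)$ give $Y_6$ and $Y_{38}$. The last three seeds cover $k=0$, $k=1$ and $k\geq2$ for the remaining values of $l$.
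\item[Row 6:] If $w\in(02)^*$ the string has type VI, so let $w$ contain a block $12$. If $i\geq2$ the first seed applies. If $i=1$ and some block comes after a block $12$, the second or third applies. Otherwise $i=1$ and $w=(02)^k12$. Then $k=0$ and $k=1$ give $Y_{15}$ and $Y_{59}$, and the last seed covers $k\geq2$.
\item[Row 7:] The cases $q=2$ and $q\in(02)^+$ give types VIII and VII. The first seed covers $q=z02$ when $z$ contains a block $01$, and the second covers $q=z012$.
\item[Row 10:] The string $21z02$ grows from $2102$ if $z\in(02)^*$, and from $210102$ otherwise. The string $21z012$ grows from $21012$. \QeD
\end{description}
\end{proof}

The proof also shows where the strings of type IX come from. Twenty-two of them are the small members of families in Table \ref{tab:seeds}, and the other 55 arise from these by repeatedly taking principal parents.

\begin{theorem}[Hurkens et al.\ {\cite[Theorem 6]{hurkens}}]
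An optimal sorting sequence for a ternary string of length $n$ can be found in $O(n^3)$ time.
\end{theorem}
\begin{proof}
Strings with fewer than three distinct symbols were dealt with in Section \ref{sec:prelim}. Otherwise append a 2 and normalize, as Lemma \ref{lem:append} allows. Whether a string is good can be tested in linear time. Every good string other than $012$ has a good child, by Lemmas \ref{lem:bad} and \ref{lem:good}, and trying all children finds one in $O(n^2)$ time. Repeating this sorts a good string optimally. For a bad string other than $0212$, follow the proof of Lemma \ref{lem:upper} until a perfect string is reached, and continue as before. The string $0212$ was sorted in the proof of Theorem \ref{thm:main}. \QeD
\end{proof}

\section{Open problems}
\label{sec:open}

\textbf{Larger alphabets.} The proof of Lemma \ref{lem:grow} works unchanged over $k$ symbols, with $01\ldots(k-1)$ in place of $012$. For $k=3$ only two normalized strings of each length $n\geq2$ end in a given symbol and avoid all factors $yxy$, but for $k\geq4$ there are exponentially many. Are there further replacements that preserve perfection and would help with the question, raised in \cite{hurkens}, of sorting quaternary strings in polynomial time?

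\medskip\noindent
\textbf{The exceptional strings.} Our proof generates the 77 strings of type IX, but it still visits them one by one. Is there an invariant that explains why all of them fail to be perfect?

\begin{thebibliography}{9}

\bibitem{avisfukuda} D. Avis, K. Fukuda, Reverse search for enumeration, Discrete Appl. Math., 65 (1996), pp. 21-46

\bibitem{bfk} L. Bulteau, G. Fertin, C. Komusiewicz, (Prefix) reversal distance for (signed) strings with few blocks or small alphabets, J. Discrete Algorithms, 37 (2016), pp. 44-55

\bibitem{bfr} L. Bulteau, G. Fertin, I. Rusu, Pancake flipping is hard, J. Comput. System Sci., 81(8) (2015), pp. 1556-1574; arXiv:1111.0434

\bibitem{christieirving} D.A. Christie, R.W. Irving, Sorting strings by reversals and by transpositions, SIAM J. Discrete Math., 14(2) (2001), pp. 193-206

\bibitem{gatespap} W.H. Gates, C.H. Papadimitriou, Bounds for sorting by prefix reversal, Discrete Math., 27 (1979), pp. 47-57

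\bibitem{hurkens} C. Hurkens, L. van Iersel, J. Keijsper, S. Kelk, L. Stougie, J. Tromp, Prefix reversals on binary and ternary strings, SIAM J. Discrete Math., 21(3) (2007), pp. 592-611; arXiv:math/0602456

\bibitem{rsw} A.J. Radcliffe, A.D. Scott, E.L. Wilmer, Reversals and transpositions over finite alphabets, SIAM J. Discrete Math., 19(1) (2005), pp. 224-244

\bibitem{rahman} M.K. Rahman, M.S. Rahman, Prefix block-interchanges on binary and ternary strings, arXiv:1906.04897 (2019)

\end{thebibliography}
\end{document}
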